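# The Replica Clock of Generic Floquet Chains: Exact Emergence and the Limits of Its Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relative time shift between forward and backward histories has been proposed as a $\mathbb Z_t$ clock order parameter for many-body localization (MBL), with inverse correlation length $\ln(\rho_0/\rho_q)$. For generic gates this picture rests on assumptions about the transfer spectrum. We prove those assumptions, at every local dimension and every replica order $t\ge2$, for all disordered brickwork chains whose gate has full operator Schmidt rank and is not a swap. We then show that the clock does not classify phases as proposed. A chain has no scale-free regime, and almost no gate locks the clock at any order. With Haar one-site disorder, locking at all orders is equivalent to dual unitarity. Finally, for every $t$ we construct a strictly localized chain whose averaged data agree exactly with those of the Haar circuit through order $t$.

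***Introduction.—*** The spectral form factor of a Floquet chain is a sum over pairs of histories. At infinite local dimension the surviving pairings are cyclic shifts, and they form a Potts model [1]. At finite dimension the averaged form factor is generated by a spatial transfer operator with $t$ momentum sectors [2,3]. Garratt and Chalker introduced a clock order parameter for these sectors and related its correlation length to their leading eigenvalues [4]. Chan, De Luca and Chalker studied the corresponding Lyapunov exponents [5].

Liu recently proposed this clock as an order parameter at fixed replica order [6]. Exponential decay would signal MBL, a power law would signal criticality, and locking would signal eigenstate thermalization (ETH). The central identity there, $\xi_{\rm pair}^{-1}=\kappa_{\rm el}=\ln|\rho_0/\rho_q|$, requires three assumptions: the cyclic sector closes, its leading modes are isolated, and the probe overlaps them. To our knowledge, closure has been proved at finite local dimension only for dual-unitary circuits [7]. The analysis of nearby gates in Ref. [8] is conditional.

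Here we remove all three assumptions for generic gates. We then determine what the resulting clock can detect. Complete proofs are in the Supplemental Material (SM).

***From local gates to an exact clock.—*** Consider a chain of $d$-level sites, $d\ge2$, with brickwork Floquet operator $W=W_{\rm odd}W_{\rm even}$. The gate on bond $(j,j+1)$ is
$$G_j=(u_j\otimes v_j)\,U .$$
The one-site unitaries are independent. The $u_j$ share one law and the $v_j$ share one law, and both laws have densities on $\mathrm U(d)$. The disorder may be arbitrarily weak.

The dual gate is defined by $\langle a'b'|\tilde U|ab\rangle=\langle bb'|U|aa'\rangle$. We call $U$ *generic* if $\tilde U$ is invertible and $U$ is not a swap dressed by one-site unitaries. Generic gates form an open set of full measure. A gate is *dual-unitary* if $\tilde U$ is unitary.

Fix $t\ge2$ and $\omega=e^{2\pi i/t}$. On a ring of $L$ two-site cells, contraction along space gives
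$$\operatorname{tr}W^t=\operatorname{tr}(V_L\cdots V_1).$$
The $V_x$ are independent matrices on $\mathcal H=(\mathbb C^d)^{\otimes2t}$, the space of histories of one site. They commute with the shift $\Pi$ by one period. Let $\mathcal H_k$ be the eigenspace $\Pi=\omega^k$, with projector $P_k$. Define
$$\mathcal T(X)=\mathbb E\,VXV^\dagger ,$$
and let $\rho_k$ be the spectral radius of $\mathcal T$ on operators supported in $\mathcal H_k$. Shifting the forward history by $m$ periods across a seam gives the twisted form factor
$$K_m(t,L)=\mathbb E\big[\operatorname{tr}(\Pi^mV_L\cdots V_1)\,\overline{\operatorname{tr}(V_L\cdots V_1)}\big].$$
The usual form factor is $K=K_0$.

To measure the clock, place a diagonal, nonscalar operator $O$ on the first site of cells $x$ and $y=x+R$. For $q\not\equiv0\pmod t$, put
$$Y_q=\sum_{s=0}^{t-1}\omega^{qs}\operatorname{tr}\big[O_y^\dagger W^sO_xW^{t-s}\big],\qquad C_{q,t}(R)=\frac{\mathbb E|Y_q|^2}{\mathbb E|\operatorname{tr}W^t|^2}.\tag{1}$$
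For qubits and $q=1$ this is the correlator of Ref. [4]. We evaluate it on a chain with free ends, and send the ends to infinity before $R$.

***One identity, no spectral assumptions.—***

**Theorem 1.** *Let $U$ be generic and $t\ge2$. There is a $\theta<1$ such that the following hold.*

*(a) Each $\rho_k$ is a positive, simple eigenvalue in its sector, and*
$$K_m(t,L)=\sum_{k\in\mathbb Z_t}\omega^{km}\rho_k^L+O\big(\theta^L\max_k\rho_k^L\big).\tag{2}$$

*(b) For every probe $O$ and every $q\ne0$ there is an $a_q>0$ with*
$$C_{q,t}(R)=a_q\,e^{-\kappa_qR}\,[1+O(\theta^R)],\qquad\kappa_q=\ln\frac{\rho_0}{\rho_q}.\tag{3}$$

*(c) Let $\lambda_k$ be the top Lyapunov exponent of the $V_x$ on $\mathcal H_k$. Without averaging,*
$$-\frac1R\ln\left|\frac{Y_q}{\operatorname{tr}W^t}\right|^2\longrightarrow2(\lambda_0-\lambda_q)$$
*in probability as $R\to\infty$, uniformly in the positions of sufficiently distant ends.*

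*Parts (a) and (b) also hold if $U$ is drawn independently on each bond from a law whose support contains a generic gate. This includes Haar-random gates.*

Part (a) is cyclic closure. The sum $\sum_k\rho_k^L$ is the partition function of a nearest-neighbor $\mathbb Z_t$ clock chain with bond weight $t^{-1}\sum_k\rho_k\omega^{-kr}$. All other contributions are exponentially smaller.

Part (b) is the identity of Refs. [4,6], with isolation and nonzero overlap now proved. It leaves no room for a power law at fixed $t$, even as a prefactor. Part (c) is its version for single samples.

The key step is algebraic. Long products of the $V_x$ span every operator that commutes with $\Pi$ (SM, Sec. SI). Perron–Frobenius theory for completely positive maps [9,10] then takes the place of dual unitarity (SM, Sec. SII).

***Which chains lock.—*** We call the clock *locked* if $\kappa_q=0$, so that $C_{q,t}$ tends to a positive constant. Let
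$$p(U)=d^{-4}\operatorname{tr}\big[(\tilde U^\dagger\tilde U)^2\big]$$
be the operator purity. It equals $1$ exactly for product gates, and attains its minimum $d^{-2}$ exactly for dual-unitary gates.

**Theorem 2.** *(a) Fix the disorder laws. For Haar-almost every $U$, we have $\kappa_q\neq0$ for all $t\ge2$ and all $q\ne0$. For these gates $K(t,L)$ does not tend to $t$ as $L\to\infty$ at any $t\ge2$.*

*(b) Let $u_j,v_j$ be Haar distributed and let $U$ be generic. The following are equivalent:*

1. *$U$ is dual-unitary.*
2. *The clock is locked at $t=2$.*
3. *The clock is locked for all $t$ and $q$.*
4. *$K(2,L)$ is bounded in $L$.*
5. *$K(t,L)\to t$ for every $t\ge2$.*

*Quantitatively, at $t=2$,*
$$\kappa_1\ge2\ln\frac{(1+p)(d^2-1)}{(1-p)(d^2+1)}.\tag{4}$$

Part (b) is a converse to the theorem of Bertini, Kos and Prosen [7]. An analogous converse for the entanglement velocity is due to Zhou and Harrow [11]. By part (a), the criterion of Ref. [6] would assign ETH to a null set of gates.

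The rate $\kappa_q$ is positive near product gates. For general disorder it can be negative, because Eq. (1) is not a probabilistic average. The proofs and an example are in SM, Sec. SIII.

***Physical anchor and its limits.—*** We next ask how the clock behaves in systems known to be localized. Call a chain *strictly localized* if $W$ is almost surely a tensor product over finite intervals whose lengths have exponential tails. Operators then never leave their intervals, and the spectral projectors of each interval are local integrals of motion.

**Proposition 3.** *(a) Consider the $l$-bit model [12]*
$$W=\mathcal U\exp\Big[i\sum_jh_j\tau^z_j+iF(\tau^z)\Big]\mathcal U^\dagger .$$
*Let the $h_j$ be independent, uniform on $[0,2\pi)$, and independent of $(\mathcal U,F)$. Let $O$ be Hermitian. Suppose that, for all $x$ and $r$, the operator $\mathcal U^\dagger O_x\mathcal U$ is within $Ae^{-r/\zeta}$ in norm of an operator on the $l$-bits closer than $r$ to $x$. Then for odd $t$ the correlator is independent of $F$ and $q$, is affine in $t$, and satisfies*
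$$C_{q,t}\le A'\,t\,e^{-|x-y|/\zeta},$$
*with $A'$ independent of $t$ and of the system size.*

*(b) For any ensemble above and any integer $Q\ge2$, there is a strictly localized chain of local dimension $dQ$ with exactly the same $K$ and $C_{q,t}$. This holds at every size and every $t$ not divisible by $Q$.*

*(c) For each $t$ and $\beta>0$ there is a circuit on the square lattice in which no one-site operator ever spreads beyond its neighbors, and for which*
$$C_{1,t}(x,y)=t^2\,\langle\omega^{r_x-r_y}\rangle_{t\text{-state Potts},\,\beta}.$$

Part (a) gives a hypothesis under which localization does imply exponential decay, at a rate bounded below uniformly in odd $t$. The interactions between $l$-bits cancel exactly.

Part (b) shows that some such hypothesis is needed. Applied to a generic dual-unitary gate, it gives a strictly localized chain with a locked clock and the random-matrix ramp. The agreement persists at exponentially late times, where Ref. [4] proposed to separate the phases. The reason is that rare samples carry the average.

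In part (c) the circuit is a discrete time crystal [13]. For free boundary conditions, the Potts correlator decays exponentially below $\beta_c=\ln(1+\sqrt t)$ and is long-range ordered above it [14]. At $\beta_c$ it lies between two decaying power laws for $t\le4$ [15], and it decays exponentially for $t\ge5$ [16]. All three clock regimes therefore occur within localized dynamics.

***Localization below the replica resolution.—*** One might hope that another averaged quantity of finite order would do better. Rare samples are not the only obstacle.

**Theorem 4.** *Let $\mu$ be a law on $\mathrm U(d^2)$ with $\mu\ge c\cdot\mathrm{Haar}$ for some $c>0$. For every $t$ there is a law $\mu_t$ such that*

*(i) $G^{\otimes n}\otimes\bar G^{\otimes n}$ has the same mean under $\mu_t$ and $\mu$ for all $n\le t$;*

*(ii) $\mu_t$ gives product gates probability at least $c\,c_d\,t^{-(d^2-1)^2}$.*

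*For $\mu=\mathrm{Haar}$, no law satisfying (i) gives product gates probability more than $C_d\,t^{-(d^2-1)^2}$. The positive constants $c_d$ and $C_d$ depend only on $d$.*

A product gate severs the chain, so independent gates drawn from $\mu_t$ form a strictly localized system. For qubits its mean interval length is $O(t^9)$.

By (i), this system reproduces every average in which each gate appears $n\le t$ times forward and $n$ times backward. This covers form factors, clock correlators, out-of-time-order correlators and Rényi traces, at every system size. No averaged diagnostic of finite order can therefore separate the Haar circuit, a standard model of thermalization, from strict localization.

For qubits and $t\le3$ such a pair is known. The Clifford group is a 3-design [17], and Floquet Clifford chains localize [18]. Theorem 4 supplies one at every order, with the optimal density of product gates. Its proof uses the idea of maximal mass at a point from the classical moment problem [19] (SM, Sec. SV).

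***Conclusion.—*** The replica clock emerges exactly in every generic chain, and its correlator obeys the transfer identity without further assumptions. At finite order, however, locking is a nongeneric property and does not diagnose thermalization.

Our results have three limits. The constants in Theorem 1 depend on $t$, so the behavior of $\kappa_q$ as $t\to\infty$ for generic gates remains open. Gates with a singular dual, such as Ising couplings, are not covered by Theorems 1 and 2. We also do not prove MBL or ETH for any generic ensemble.

## Supplemental Material

### SI. Products of dual layers

Label the $2t$ wires of a site by $A_s$ and $B_s$, $s\in\mathbb Z_t$, according to whether they enter the even or the odd layer in period $s$. Even gates touch the pairs $(A_s,B_s)$ and odd gates touch $(B_s,A_{s+1})$. For a two-qudit matrix $g$, let $g_e$ and $g_o$ be the products of $t$ copies of $g$ over these pairs. For a one-qudit matrix $u$, define $u_A$ and $u_B$ similarly.

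The dual of $(u\otimes v)U$ is $(1\otimes v)\tilde U(1\otimes u^T)$. One cell therefore contributes
$$V=v'_A\,\tilde U_o\,(u'^T)_A\,v_B\,\tilde U_e\,(u^T)_B .\tag{S1}$$
On a chain of $2L+1$ sites with free ends, consecutive wires of each end site are joined. The trace is then replaced by a matrix element between two fixed nonzero vectors of $\mathcal H_0$.

Orient $\Pi$ so that $\Pi O_{A_s}\Pi^{-1}=O_{A_{s+1}}$. The amplitude $Y_q$ is obtained by inserting
$$\hat O=t^{-1/2}\sum_s\omega^{-qs}O_{A_s}$$
at $x$ and $\hat O^\dagger$ at $y$. The operator $\hat O$ maps $\mathcal H_0$ into $\mathcal H_q$, and this map is nonzero. To see this, choose $i,j$ with $O_{ii}\ne O_{jj}$, and take the history with $i$ on one $A$ wire and $j$ on all other wires. Then $\hat O$ multiplies each translate of this history by a nonzero number, so it does not annihilate their sum.

Write $\mathcal A=\bigoplus_k\operatorname{End}(\mathcal H_k)$ for the algebra of operators commuting with $\Pi$. For qubits, the next lemma follows from Ref. [7].

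**Lemma S1.** *The layers $g_e$ and $g_o$, with $g\in\mathrm U(d^2)$, generate $\mathcal A$.*

*Proof.* Let $\mathcal G$ be the $*$-algebra they generate. By the double commutant theorem, it suffices to show that any $X$ commuting with $\mathcal G$ is a combination of powers of $\Pi$.

Differentiation shows that $\mathcal G$ contains the sums of any two-qudit operator $h$ over even pairs and over odd pairs. The product of the two swap layers translates the $A$ and $B$ wires in opposite directions. Conjugating by its powers gives $\sum_sh_{A_{s+j}B_s}\in\mathcal G$ for every $j$.

If $F_s,F'_s$ are diagonal operators on the $A$ wires, then
$$\Big[\sum_sF_s\,a_{B_s},\ \sum_sF'_s\,a'_{B_s}\Big]=\sum_sF_sF'_s\,[a,a']_{B_s}.$$
Commutators of traceless matrices span the traceless matrices. Iterating, we can therefore take $F_s$ to be the projector onto the $s$th translate of any word $w$ on the $A$ wires. Hence $\mathcal G$ contains
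$$\Phi_w(M)=\sum_r\Pi^r\big(|w\rangle\langle w|\otimes M\big)\Pi^{-r}$$
whenever $M$ is a traceless operator on one $B$ wire.

Call $w$ aperiodic if its $t$ translates are distinct. For such $w$ the map $\Phi_w$ is multiplicative, so $\Phi_w(M)\in\mathcal G$ for every operator $M$ on the $B$ wires. Commutation with $\Phi_w(|b\rangle\langle b|)$ gives
$$X|w,b\rangle=\sum_rc_r\,\Pi^r|w,b\rangle .$$
Commutation with $\Phi_w(|b'\rangle\langle b|)$ shows that $c_r$ does not depend on $b$. Exchanging the roles of $A$ and $B$ shows that, for aperiodic $b$, it does not depend on $w$. The $c_r$ are therefore constants.

Thus $Z=X-\sum_rc_r\Pi^r$ annihilates every $|w,b\rangle$ with $w$ aperiodic. The range of $Z^\dagger$ consists of vectors supported on periodic $w$. It is invariant under each $E_{ij}=\sum_s|i\rangle\langle j|_{A_s}$, because $Z^\dagger$ commutes with $\mathcal G$.

Suppose a vector $\psi$ in this range has $\psi(w,b)\ne0$. Choose $s$, put $j=w_s$, and form $w'$ by changing this letter to some $i\ne j$. The function $f(w)=\sum_{r:\,w_r=j}\omega^r$ vanishes on periodic words. Since $f(w')=-\omega^s$, the word $w'$ is aperiodic.

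The component $(E_{ij}\psi)(w',b)$ is a sum over the words obtained from $w'$ by changing a letter $i$, at some position $s'$, to $j$. Such a word has $f=\omega^{s'}-\omega^s$, so only $s'=s$ contributes. Hence $(E_{ij}\psi)(w',b)=\psi(w,b)\ne0$, a contradiction. So $Z=0$. ∎

**Lemma S2.** *If $U$ is generic, then for some $n$ the support of the law of $V_n\cdots V_1$ spans $\mathcal A$.*

*Proof.* Let $\mathcal S_n$ be this span. A polynomial in the matrix entries that vanishes on a subset of $\mathrm U(d)^{4n}$ of positive measure vanishes identically. So $\mathcal S_n$ is also the span of the products in which the one-site matrices in Eq. (S1) are arbitrary invertible matrices.

Put $V_*=\tilde U_o\tilde U_e$, which is invertible. Both $V_*\mathcal S_n$ and $\mathcal S_nV_*$ lie in $\mathcal S_{n+1}$. As in Ref. [20], the dimensions increase until they stabilize. For large $n$ we then have $V_*\mathcal S_n=\mathcal S_{n+1}=\mathcal S_nV_*$.

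It follows that $\mathcal B=V_*^{-n}\mathcal S_n$ is independent of large $n$ and invariant under conjugation by $V_*$. It is a unital algebra, since $\mathcal S_n\mathcal S_n\subset\mathcal S_{2n}$. It contains $V_*^{-1}V$ for every step $V$, since $V_*^{n-1}V\in\mathcal S_n$.

Vary one matrix of Eq. (S1) at a time, and conjugate by $V_*$ where needed. For every $k=u_Av_B$ we obtain
$$k,\qquad\tilde U_e^{-1}k\,\tilde U_e,\qquad\tilde U_o\,k\,\tilde U_o^{-1}\ \in\ \mathcal B.$$
The operators $h$ whose sum over even pairs lies in $\mathcal B$ form a Lie algebra. By differentiation it contains $\mathfrak k=\mathfrak{gl}_d\otimes1+1\otimes\mathfrak{gl}_d$ and $\tilde U^{-1}\mathfrak k\,\tilde U$.

We now use the standard universality argument [21]. The complement $\mathfrak{sl}_d\otimes\mathfrak{sl}_d$ of $\mathfrak k$ is irreducible under $\mathfrak k$. Our Lie algebra is therefore all of $\mathfrak{gl}_{d^2}$ unless $\tilde U$ normalizes $\mathfrak k$.

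A normalizer preserves or exchanges the two simple ideals of $\mathfrak k$, so it has the form $a\otimes b$ or $(a\otimes b)\,\mathrm{SWAP}$. In the first case $U$ has rank one, which is impossible. In the second case $U$ is a dressed swap, which is excluded.

The same argument applies to odd pairs. Exponentiating and using Lemma S1 gives $\mathcal B=\mathcal A$, and hence $\mathcal S_n=\mathcal A$. ∎

If $U$ is random with a generic gate in its support, the span can only grow. The lemma then still holds.

### SII. Proof of Theorem 1

We use the following Perron–Frobenius theorem [9,10]. Suppose that some power of a completely positive map sends every nonzero positive matrix to a positive definite one. Then its spectral radius is a positive, algebraically simple eigenvalue. All other eigenvalues have smaller modulus, and the left and right eigenmatrices are positive definite.

**Diagonal blocks.** The map $\mathcal T$ preserves each block $P_k\operatorname{End}(\mathcal H)P_l$. Let $B$ be a product of $n$ steps, with $n$ as in Lemma S2, and let $B_k$ be its restriction to $\mathcal H_k$.

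Take a nonzero positive $X$ on $\mathcal H_k$ and a nonzero vector $\phi\in\mathcal H_k$. Then $\mathbb E\langle\phi|B_kXB_k^\dagger|\phi\rangle>0$, because the $B_k$ span all matrices. The theorem applies, and on this block
$$\mathcal T^R(X)=\rho_k^R\big[\operatorname{tr}(\ell_kX)\,r_k+O(\theta^R)\big].\tag{S2}$$
Here $\ell_k$ and $r_k$ are positive definite on $\mathcal H_k$, with $\operatorname{tr}\ell_kr_k=1$.

**Off-diagonal blocks.** For $k\ne l$ we show that the spectral radius is strictly below $\sqrt{\rho_k\rho_l}$. Put
$$\hat B_k=\rho_k^{-n/2}\,\ell_k^{1/2}B_k\ell_k^{-1/2},\qquad\text{so that}\qquad\mathbb E\,\hat B_k^\dagger\hat B_k=1 .$$
If the claim fails, then $\mathbb E\,\hat B_k^\dagger X\hat B_l=zX$ for some $X$ of operator norm one and some $|z|\ge1$. Choose unit vectors with $|\langle\phi|X|\psi\rangle|=1$. Then
$$1\le\big|\mathbb E\langle\hat B_k\phi|X\hat B_l\psi\rangle\big|\le\big(\mathbb E\|\hat B_k\phi\|^2\big)^{1/2}\big(\mathbb E\|X\hat B_l\psi\|^2\big)^{1/2}\le1 .$$
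Equality in Cauchy–Schwarz forces $\hat B_k\phi=cX\hat B_l\psi$ almost surely, for a constant $c$. This relation is linear in $B$, so by Lemma S2 it holds for all $B\in\mathcal A$. Taking $B=P_k$ gives $\phi=0$, a contradiction.

**Part (a).** The quantity $K_m$ is the trace of the map $X\mapsto\Pi^m\mathcal T^L(X)$. Summing over blocks gives Eq. (2).

**Part (b).** Both end vectors lie in $\mathcal H_0$, and they have nonzero overlap with the definite matrices $\ell_0$ and $r_0$. Sending the ends to infinity gives
$$C_{q,t}(R)=\rho_0^{-R}\operatorname{tr}\big[\ell_0\,\hat O^\dagger\,\mathcal T^R(\hat Or_0\hat O^\dagger)\,\hat O\big].$$
Equation (S2) now yields Eq. (3), with
$$a_q=\operatorname{tr}(\ell_q\hat Or_0\hat O^\dagger)\;\operatorname{tr}(\ell_0\hat O^\dagger r_q\hat O).$$
Both factors are positive because $P_q\hat OP_0\ne0$.

**Part (c).** Set aside $n$ steps on each side of each probe. Then
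$$Y_q=\langle l|B^{(4)}\hat O^\dagger B^{(3)}MB^{(2)}\hat OB^{(1)}|r\rangle .$$
The $B^{(i)}$ are independent $n$-step products, and $M$ is a product of $R-2n$ steps. The vectors $l,r\in\mathcal H_0$ are nonzero because every step is invertible. Only the block $M_q$ enters.

Condition on $l,M,r$, and normalize $l$, $M_q$ and $r$ to one. Then $Y_q$ is a polynomial of fixed degree in the one-site matrices of the $B^{(i)}$. It is not identically zero, by Lemma S2 and $P_q\hat OP_0\ne0$.

These polynomials form a compact family, and each is almost surely nonzero. They are therefore uniformly bounded, and $\Pr(|Y_q|\le\delta)\to0$ uniformly as $\delta\to0$. Otherwise a limit polynomial would vanish with positive probability.

The same reasoning applies to $\operatorname{tr}W^t$, with $M_0$ in place of $M_q$. Hence
$$\ln\left|\frac{Y_q}{\operatorname{tr}W^t}\right|-\ln\frac{\|M_q\|}{\|M_0\|}$$
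is bounded in probability, uniformly in $R$ and the end positions. The steps and their inverses are bounded, so $R^{-1}\ln\|M_k\|\to\lambda_k$ almost surely by the Furstenberg–Kesten theorem [22]. ∎

### SIII. Proof of Theorem 2

**The generic gates form a connected set.** On $\mathrm{GL}(d^2,\mathbb C)$ define $f(M)=\det\tilde M$ and $g(M)=f((M^{-1})^T)$. The polynomial $f$ is irreducible, and $g=\bar f$ on unitaries.

Let $|\iota\rangle=\sum_i|ii\rangle$. The dual of $1+y|\iota\rangle\langle\iota|$ is $|\iota\rangle\langle\iota|+y$, which is singular only for $y=0$ and $y=-d$. The matrix with $y=-d$ has an inverse of the same form, with $y=d/(1-d^2)$. At this matrix, $f=0$ and $g\ne0$.

So $\{f=g=0\}$ has complex codimension at least two. Since $\mathrm U(d^2)$ is a real form of $\mathrm{GL}(d^2,\mathbb C)$, the unitaries with singular dual have real codimension at least two. Dressed swaps have codimension $(d^2-1)^2$. Removing both closed semialgebraic sets leaves $\mathrm U(d^2)$ connected.

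**Part (a).** On this connected set each $\rho_k$ is a simple eigenvalue, and hence a real-analytic function of $U$.

At $U=1$ every step has rank one, with range in $\mathcal H_0$. Thus $\rho_q=0$ for $q\ne0$. Also $\rho_0>0$, because $K$ is then a product of positive one-site form factors. Spectral radii are continuous, so $\rho_0>\rho_q$ for generic gates near $1$.

The analytic function $\rho_0-\rho_q$ is therefore not identically zero, and it vanishes on a null set. Take the countable union over $t$ and $q$. Finally, by Eq. (2), $K\to t$ holds only if every $\rho_k$ equals one.

**Part (b).** If $U$ is dual-unitary, every step is unitary and all $\rho_k=1$. Theorem 1 then gives statements 2–5. Since 3 implies 2 and 5 implies 4, it remains to show that 2 and 4 both fail for other gates.

Let $t=2$, and let $S_A,S_B$ swap the two $A$ wires and the two $B$ wires. Then $\Pi=S_AS_B$. The Haar averages project onto the span of the four projectors
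$$E_{\alpha\beta}=\tfrac14(1+\alpha S_A)(1+\beta S_B),\qquad\alpha,\beta=\pm .$$
In each diagonal sector, $\mathcal T$ has the same nonzero spectrum as $\mathcal R_o\mathcal R_e$. Here $\mathcal R_e$ is the nonnegative matrix
$$(\mathcal R_e)_{\alpha'\beta',\alpha\beta}=\frac{\operatorname{tr}\big[E_{\alpha'\beta'}\tilde U_eE_{\alpha\beta}\tilde U_e^\dagger\big]}{\sqrt{\operatorname{tr}E_{\alpha'\beta'}\operatorname{tr}E_{\alpha\beta}}},$$
and $\mathcal R_o$ is the same matrix with the roles of $\alpha$ and $\beta$ exchanged.

Expanding the projectors writes the numerator as a signed sum of purities of the four-leg state $|U\rangle$. By unitarity, every single leg has purity $1/d$. Complementary sets of legs have equal purities. These two facts make $\mathcal R_e$ symmetric and invariant under $\alpha\leftrightarrow\beta$. So $\mathcal R_o=\mathcal R_e$, and $\sqrt{\rho_k}$ is the norm of $\mathcal R_e$ in sector $k$.

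The Rayleigh quotient at $P_k=\tfrac12(1\pm\Pi)$ is
$$\frac{\operatorname{tr}[P_k(\tilde U^\dagger\tilde U)^{\otimes2}]}{\operatorname{tr}P_k}=\frac{1\pm p}{1\pm d^{-2}} .$$
In sector $1$ the matrix has the form $\left(\begin{smallmatrix}a&b\\b&a\end{smallmatrix}\right)$ with $a,b\ge0$, so $P_1$ is a leading eigenvector. Therefore
$$\rho_0\ge\Big(\frac{1+p}{1+d^{-2}}\Big)^2,\qquad\rho_1=\Big(\frac{1-p}{1-d^{-2}}\Big)^2 .$$
This proves Eq. (4). If $p>d^{-2}$, then $\rho_0>1>\rho_1$, so statements 2 and 4 fail. ∎

**A negative rate.** Take $U=e^{iJ\sigma^z\otimes\sigma^z}$, $u_j=\sigma^x$, $v_j=1$ and $t=2$. Each site has two allowed histories $z_j=\pm1$, which $\Pi$ exchanges. The bond weights are $e^{\pm2iJz_jz_{j+1}}$. Hence $\rho_0=(2\cos2J)^4$ and $\rho_1=(2\sin2J)^4$. For $\pi/8<J<\pi/4$ we have $\rho_1>\rho_0$. By continuity this persists for nearby generic gates and narrow disorder.

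### SIV. Proof of Proposition 3

**Part (a).** Let there be $N$ qubits. Label the eigenstates by $m,n$, with $l$-bit configurations $\tau^m,\tau^n$ and eigenphases $\vartheta_m,\vartheta_n$. Put $z_{nm}=\langle n|O_y|m\rangle\langle m|O_x|n\rangle$, so that $z_{mn}=\bar z_{nm}$. Then
$$Y_q=\sum_{s=0}^{t-1}\omega^{qs}\sum_{n\ne m}z_{nm}\,e^{is\vartheta_m+i(t-s)\vartheta_n},$$
since the terms with $n=m$ cancel in the sum over $s$.

As a function of the fields $h$, each term has frequency $s\tau^m+(t-s)\tau^n$. Distinct frequencies are orthogonal, which also gives $K=2^N$. For $s=0$ the frequency determines $n$. For $s\ge1$ and odd $t$, its components are $\pm t$ where $\tau^m$ and $\tau^n$ agree, and $\pm(t-2s)\ne0$ elsewhere. It then determines $(n,m,s)$ up to the exchange $(n,m,s)\leftrightarrow(m,n,t-s)$, which preserves the exponential.

Using $\sum_{s=1}^{t-1}\omega^{2qs}=-1$, we obtain
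$$C_{q,t}=2^{-N}\,\mathbb E\sum_n\bigg[\Big|\sum_{m\ne n}z_{nm}\Big|^2+\sum_{m\ne n}\big((t-1)|z_{nm}|^2-\operatorname{Re}z_{nm}^2\big)\bigg].$$
This is affine in $t$ and independent of $F$ and $q$.

Now approximate both dressed probes at radius $|x-y|/2$. The approximants have disjoint supports, so they cannot both connect the same pair $n\ne m$. Cauchy–Schwarz then gives $\sum_{m\ne n}|z_{nm}|\le A''e^{-|x-y|/2\zeta}$, and the bound follows.

**Part (b).** Attach a $Q$-level flag to the left site of each bond. Treat the bonds independently. With probability $Q^{-2}$, apply the original gate and leave the flag idle. Otherwise, apply the identity to the two qudits and shift the flag cyclically. The second choice cuts the bond, so the chain is strictly localized.

If $Q\nmid t$, a shifted flag has zero trace after $t$ periods. Only samples without cuts then contribute to $K$ and to Eq. (1). In these samples each flag contributes a factor $Q^2$, which cancels the probability $Q^{-2}$.

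**Part (c).** Place a variable $a_x\in\mathbb Z_t$ on each site of a finite box. Define
$$W|a\rangle=e^{i\Phi(a)}|a+1\rangle,\qquad\Phi(a)=\sum_{\langle xy\rangle}\varphi_{xy}(a_x-a_y),$$
where $a+1$ shifts every site. The values $\varphi_{xy}(m)$ are independent centered Gaussians of variance $\beta/t^2$. The shift commutes with $\Phi$, so a one-site operator never spreads beyond its neighbors.

With $O=\operatorname{diag}(\omega^a)$ we have
$$\operatorname{tr}W^t=\sum_ae^{it\Phi(a)},\qquad Y_1=t\sum_a\omega^{a_x-a_y}e^{it\Phi(a)} .$$
For forward and backward configurations $a$ and $b$, put $r=a-b$. Then
$$\mathbb E\,e^{it[\Phi(a)-\Phi(b)]}=\exp\Big[-\beta\sum_{\langle xy\rangle}(1-\delta_{r_x,r_y})\Big],$$
which is the Potts weight. ∎

### SV. Proof of Theorem 4

Let $\mathsf P$ be the subgroup of product gates. Its codimension in $\mathrm U(d^2)$ is $\nu=(d^2-1)^2$. Let $\mathcal F$ be the span of the entries of $G^{\otimes t}\otimes\bar G^{\otimes t}$. By unitarity, $\mathcal F$ contains all lower orders and the constants. It is closed under complex conjugation and under left and right translations.

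**Construction.** Let $f_1,\dots,f_N$ be a real orthonormal basis, with respect to Haar measure, of the functions in $\mathcal F$ that are right-invariant under $\mathsf P$. The sum $\sum_if_i(G)^2$ is left-invariant, so it equals $N$. Hence the kernel
$$k(G)=\sum_if_i(1)f_i(G)$$
satisfies $|k|\le N$.

For $f\in\mathcal F$, averaging $f$ over right translations by $\mathsf P$ shows that $\int fk\,dG=\int_{\mathsf P}f$. Define
$$\mu_t=\mu+\frac cN\big(\mathrm{Haar}_{\mathsf P}-k\cdot\mathrm{Haar}\big).$$
This measure is nonnegative, because $\mu\ge c\cdot\mathrm{Haar}$ and $|k|\le N$. It agrees with $\mu$ on $\mathcal F$, so it is a probability law satisfying (i). It gives $\mathsf P$ mass at least $c/N$.

The representations occurring in $\mathcal F$ have highest weights with entries bounded by $t$. Their Casimir eigenvalues are therefore $O(t^2)$. Weyl's law on the compact $\nu$-dimensional manifold $\mathrm U(d^2)/\mathsf P$ gives $N=O(t^\nu)$, which proves (ii).

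**Optimality.** The purity $p(G)$ has degree $(2,2)$ in $(G,\bar G)$. Write $p=\cos^2\phi$. Fix an integer $m>\nu/2$, put $n=1+\lfloor t/2m\rfloor$, and define
$$H(G)=\Big(\frac{\sin n\phi}{n\sin\phi}\Big)^{2m}.$$
This is a polynomial of degree $m(n-1)$ in $p$, so $H\in\mathcal F$. It is nonnegative, equals one on $\mathsf P$, and satisfies
$$H\le\min\{1,[n^2(1-p)]^{-m}\}.$$

The largest normalized operator Schmidt weight of $G$ is at least $p$. So $G$ lies within Hilbert–Schmidt distance $d\sqrt{1-p}$ of a product operator. The unitary polar factor of that operator is a nearest unitary to it, and can be chosen in $\mathsf P$. Thus $\operatorname{dist}(G,\mathsf P)\le2d\sqrt{1-p}$.

The $r$-neighborhood of $\mathsf P$ has Haar measure $O(r^\nu)$. Since $2m>\nu$, summing over dyadic shells gives $\int H\,dG=O(n^{-\nu})$. Any law with the Haar moments through order $t$ gives $\mathsf P$ mass at most $\int H\,dG=O(t^{-\nu})$. ∎
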